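\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\inprod}[1]{\langle #1\rangle}
\newcommand{\dinprod}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\vk}{\mathbf k}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the long-time expansion of Navier--Stokes flows driven by power-decaying forces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

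\begin{document}
\maketitle

\begin{abstract}
Consider the three-dimensional periodic Navier--Stokes equations with a force that can be expanded, for large time, in negative powers of time in a Sobolev--Gevrey space. Cao and Hoang proved that all Leray--Hopf weak solutions then share one expansion of this kind, valid in a more regular space. We give a short, self-contained proof of their theorem. One contraction about the truncated formal series, in a norm that starts as the $H^1$ norm and grows into the Gevrey norm, gives the eventual regularity and the remainder estimate together. The argument needs less regularity of the force, and it sharpens the remainder for finite expansions.
\end{abstract}

\section{Introduction}\label{intro}

The velocity $u$ and pressure $p$ of a viscous incompressible fluid driven by a body force $f$ obey the Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
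\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla p+f,\qquad \operatorname{div}u=0
\qquad\text{on }\R^3\times(0,\infty).
\end{equation}
We study spatially periodic flows under the customary normalizations: the viscosity is $1$, the period in each coordinate is $2\pi$, both $u$ and $f$ have zero mean, and $f$ is divergence-free. We regard $u$ and $f$ as functions of $t$ with values in function spaces, and describe them for large $t$ in the following sense.

\begin{definition}\label{expdef}
Let $E$ be a normed space, let $\psi_n\in E$, and let $0<\gamma_1<\gamma_2<\cdots$ tend to infinity. We write $g(t)\sim\sum_{n=1}^\infty\psi_nt^{-\gamma_n}$ in $E$ if to each $N\ge1$ there corresponds a number $\beta_N>\gamma_N$ with
\[
\Big\|g(t)-\sum_{n=1}^N\psi_nt^{-\gamma_n}\Big\|_E=\bigo(t^{-\beta_N})\quad\text{as }t\to\infty .
\]
\end{definition}

Long-time expansions for the NSE go back to Foias and Saut \cite{FS87}, who treated potential forces and obtained series of decaying exponentials with polynomial coefficients. Hoang and Martinez carried these expansions over to the Sobolev--Gevrey spaces $G_{\alpha,\sigma}$ (defined in Section~\ref{prelim}) in \cite{HM1}, and to exponentially decaying forces in \cite{HM2}. Our subject is the main theorem of Cao and Hoang \cite[Theorems 4.1 and 4.3]{CaH1}. It states that if $\alpha\ge1/2$, $\sigma\ge0$ and
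\[
f(t)\sim\sum_{n=1}^\infty\psi_nt^{-\gamma_n}\quad\text{in }G_{\alpha,\sigma},
\]
then every Leray--Hopf weak solution satisfies
\[
u(t)\sim\sum_{n=1}^\infty\xi_nt^{-\mu_n}\quad\text{in }G_{\alpha+1-\rho,\sigma}\quad\text{for all }\rho\in(0,1),
\]
where the $\mu_n$ and $\xi_n$ are computed from the $\gamma_n$ and $\psi_n$ alone.

The proof in \cite{CaH1} has four stages. The first is a large-time analysis of the linearized NSE. The second is a Gevrey energy estimate for small data, justified by Galerkin approximation. The third applies that estimate repeatedly, with separate arguments for $\sigma>0$ and $\sigma=0$, to obtain the regularity and decay of weak solutions. The fourth is an induction that extracts the terms of the expansion from $u$ one at a time. The extensions to wider classes of forces in \cite{CaH2,H22,H24}, the first of which reproves the theorem, keep this plan. We know of no earlier proof that departs from it.

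We replace the four stages by one statement, Theorem~\ref{compare}: \emph{if a decaying function $U$ solves the NSE up to an error $\bigo(t^{-\lambda})$, then every Leray--Hopf weak solution is within $\bigo(t^{-\lambda})$ of $U$.} Taking for $U$ a partial sum of the formal series gives the expansion. The statement is proved by one contraction, started at a late time when $\|u\|_{H^1}$ is small. The Sobolev exponent, the Gevrey radius and the factor $t^\lambda$ are all placed in a single Fourier multiplier. This multiplier equals $1$ at the starting time and grows at no more than half the rate at which viscosity damps each mode, so the usual small-data argument in $H^1$ is unaffected by it.

The proof has the following features.
\begin{enumerate}[label=\rm(\alph*)]
\item It uses no Galerkin approximation, no bootstrap in regularity, no preliminary decay estimate for $u$, and no induction on the order of the remainder. The cases $\sigma=0$ and $\sigma>0$ are not distinguished.
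\item It quotes no result on the regularity, uniqueness or decay of solutions. The outside tools are the Sobolev embeddings and Banach's fixed point theorem.
\item It covers all $\alpha\ge0$, and its remainder for finite expansions is at least as small as the one in \cite{CaH1}.
\end{enumerate}

Each ingredient is classical; our contribution is the way they are combined. The formal series is that of \cite{CaH1}. Correcting a formal solution by a fixed point is a standard method for ordinary differential equations \cite{Wasow}. The contraction is of Fujita--Kato type \cite{FK}. Time-dependent Gevrey weights are due to Foias and Temam \cite{FT}. They appear in fixed point arguments in \cite{LR,BS,BBT}, and in the energy estimates of \cite{HM1,HM2,CaH1}. Restarting a weak solution when it is small, and identifying it with a regular one, is Leray's idea \cite{Leray}; see also \cite{Serrin}.

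Section~\ref{prelim} contains the notation, one bilinear estimate and one linear estimate. The comparison theorem is proved in Section~\ref{estsec}, and the expansions are deduced in Section~\ref{expsec}. Section~\ref{remsec} comments on the scope of the result.

\section{Preliminaries}\label{prelim}

\subsection{Background on the NSE}

We use the standard setting of \cite{Temam}. Let $H$ and $V$ be the spaces of real, periodic, divergence-free, zero-mean vector fields of class $L^2$ and $H^1$, respectively, on $\Omega=(-\pi,\pi)^3$. Their inner products are $\inprod{u,v}$ and $\dinprod{u,v}=\inprod{\nabla u,\nabla v}$, with norms $|u|$ and $\|u\|$. The pairing of $V'$ with $V$ is also written $\inprod{\cdot,\cdot}$.

The Stokes operator $A=-\Delta$ multiplies the Fourier coefficient $\widehat u(\vk)$, $\vk\in\Z^3\setminus\{0\}$, by $|\vk|^2\ge1$. If $M$ is a function of $A$, we write $M(\vk)$ for its symbol. The projection onto the modes $|\vk|\le n$ is $P_n$. For $\alpha\in\R$ and $\sigma\ge0$, the space $G_{\alpha,\sigma}$ consists of the real, divergence-free, zero-mean Fourier series with
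\[
|u|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}u|<\infty .
\]
These norms increase with $\alpha$ and $\sigma$, and $\|u\|=|u|_{1/2,0}$.

For $u,v,w\in V$, put $\inprod{B(u,v),w}=b(u,v,w)=\int_\Omega((u\cdot\nabla)v)\cdot w\,dx$. Integration by parts gives $b(u,v,w)=-b(u,w,v)$, and so $b(u,v,v)=0$. System \eqref{nse} becomes
\begin{equation}\label{fnse}
u'+Au+B(u,u)=f\quad\text{in }V',
\end{equation}
with the derivative taken in the sense of distributions. Our standing assumption is

\medskip
\textbf{(A)} \textit{$f\in L^\infty_{\rm loc}([0,\infty),H)$.}

\begin{definition}\label{lhdef}
A \emph{Leray--Hopf weak solution} is a weakly continuous function $u:[0,\infty)\to H$, with $u\in L^2_{\rm loc}([0,\infty),V)$ and $u'\in L^{4/3}_{\rm loc}([0,\infty),V')$, that solves \eqref{fnse} on $(0,\infty)$ and satisfies
\begin{equation}\label{energy}
\tfrac12|u(t)|^2+\int_T^t\|u\|^2\,ds\le\tfrac12|u(T)|^2+\int_T^t\inprod{f,u}\,ds\qquad\forall t\ge T,
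\end{equation}
for $T=0$ and for almost every $T>0$. A time $T$ for which \eqref{energy} holds is called \emph{admissible}.
\end{definition}

\subsection{A basic inequality}

\begin{lemma}\label{bilinear}
There is an absolute constant $c>0$ such that, for all $a,\sigma\ge0$ and $W=A^{a/2}e^{\sigma A^{1/2}}$,
\begin{equation}\label{Best}
|A^{-1/4}WB(u,v)|\le 2^ac\,\|Wu\|\,\|Wv\|\qquad\text{whenever }Wu,Wv\in V.
\end{equation}
\end{lemma}

\begin{proof}
Nonzero $\vp,\vq\in\Z^3$ satisfy $|\vp+\vq|\le|\vp|+|\vq|\le2|\vp||\vq|$. Hence the symbol $W(\vk)=|\vk|^ae^{\sigma|\vk|}$ satisfies $W(\vp+\vq)\le2^aW(\vp)W(\vq)$. Let $g$ and $h$ be the zero-mean scalar functions with
\[
\widehat g(\vp)=W(\vp)|\widehat u(\vp)|,\qquad \widehat h(\vq)=W(\vq)|\vq||\widehat v(\vq)|.
\]
Projecting onto divergence-free fields does not enlarge any Fourier coefficient, so
\[
W(\vk)\,|\widehat{B(u,v)}(\vk)|\le W(\vk)\sum_{\vp+\vq=\vk}|\widehat u(\vp)||\vq||\widehat v(\vq)|\le2^a\,\widehat{gh}(\vk).
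\]
By the dual of the embedding $H^{1/2}\subset L^3$, H\"older's inequality, and the embedding $H^1\subset L^6$,
\[
\|gh\|_{H^{-1/2}}\lesssim\|gh\|_{L^{3/2}}\le\|g\|_{L^6}\|h\|_{L^2}\lesssim\|\nabla g\|_{L^2}\|h\|_{L^2}=\|Wu\|\,\|Wv\|,
\]
with absolute constants. The two displays give \eqref{Best}.
\end{proof}

The choices $a=\sigma=0$ and $a=2\alpha+1$, with $\alpha\ge0$, show respectively that
\begin{equation}\label{Bcons}
|b(u,v,w)|\le c\|u\|\|v\|\|w\|,\qquad B(G_{\alpha+1,\sigma},G_{\alpha+1,\sigma})\subset G_{\alpha,\sigma}.
\end{equation}

\subsection{The linearized NSE in a growing norm}\label{linsec}

Fix $\alpha,\sigma\ge0$, $\lambda>0$ and $\rho\in(0,1/4]$. Put $a=2\alpha+1-2\rho$ and $W=A^{a/2}e^{\sigma A^{1/2}}$, so that
\begin{equation}\label{Wnorms}
\|Ww\|=|w|_{\alpha+1-\rho,\sigma},\qquad |A^{\rho-1/2}Wg|=|g|_{\alpha,\sigma}.
\end{equation}
Let $\tau=4(a+\sigma)$. Given a starting time $T\ge4\lambda$, define for $t\ge T$
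\[
W_t=W^{\theta(t)},\quad\text{where }\theta(t)=\min\Big\{1,\frac{t-T}{\tau}\Big\},\qquad\text{and}\qquad M_t=\Big(\frac tT\Big)^{\lambda}W_t .
\]
Then $M_T$ is the identity, $1\le W_t(\vk)\le W(\vk)$, and $W_t=W$ for $t\ge T+\tau$. Since $\log W(\vk)\le\tau|\vk|^2/4$ and $\lambda\log(t/s)\le(t-s)/4$ for $T\le s\le t$, we have
\begin{equation}\label{slow}
M_t(\vk)\le e^{(t-s)|\vk|^2/2}M_s(\vk)\qquad\text{for }T\le s\le t.
\end{equation}

We measure solutions and forcing terms, respectively, by
\[
\|w\|_X=\sup_{t\ge T}\|M_tw(t)\|,\qquad \|g\|_Y=\esssup_{t\ge T}|A^{\rho-1/2}M_tg(t)|.
\]
Let $X$ be the Banach space of all $w\in C([T,\infty),V)$ with $\|w\|_X<\infty$.

\begin{lemma}\label{linear}
Let $w_0\in V$, and let $g:(T,\infty)\to V'$ be measurable with $\|g\|_Y<\infty$. Then the solution
\[
\mathcal L(w_0,g)(t)=e^{-(t-T)A}w_0+\int_T^te^{-(t-s)A}g(s)\,ds
\]
of $w'+Aw=g$, $w(T)=w_0$, belongs to $X$. With $\Gamma$ denoting Euler's function,
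\begin{equation}\label{Lest}
\|\mathcal L(w_0,g)\|_X\le\|w_0\|+4\Gamma(\rho)\|g\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
Taking $s=T$ in \eqref{slow} gives $\|M_te^{-(t-T)A}w_0\|\le\|w_0\|$. Since $y^{1-\rho}e^{-y}\le1$ for $y\ge0$, we have
\[
x^{1-\rho}e^{-rx/2}\le\kappa(r):=(r/4)^{\rho-1}e^{-r/4}\qquad\text{for }x\ge1,\ r>0.
\]
By this and \eqref{slow}, for almost every $s\in(T,t)$,
\[
\|M_te^{-(t-s)A}g(s)\|\le\big|A^{1-\rho}e^{-(t-s)A/2}A^{\rho-1/2}M_sg(s)\big|\le\kappa(t-s)\|g\|_Y .
\]
Integrating in $s$ and using $\int_0^\infty\kappa(r)\,dr=4\Gamma(\rho)$ proves \eqref{Lest}. Finally, $g$ is bounded in $G_{\rho-1/2,0}$, and $e^{-rA}$ maps this space to $V$ with norm at most $\kappa(r)$. The integral term is thus the convolution of an $L^1$ kernel with an $L^\infty$ function, and so it is continuous in $V$.
\end{proof}

\section{Asymptotic estimates for weak solutions}\label{estsec}

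We begin with weak--strong uniqueness \cite{Leray,Serrin}. Only the case of a small regular solution is needed, and we include its proof.

\begin{lemma}\label{unique}
Let $u$ be a Leray--Hopf weak solution and $T$ an admissible time. Suppose $v\in C([T,\infty),V)$ solves \eqref{fnse} on $(T,\infty)$, with $v(T)=u(T)$ and $c\|v(t)\|\le1$ for all $t\ge T$. Then $u(t)=v(t)$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Let $y$ be $u$ or $v$. On $[T,t]$ we have $y\in L^2(V)$, $y'\in L^1(V')$, $v\in L^\infty(V)$ and $v'\in L^2(V')$. We may therefore integrate $\inprod{P_ny,P_nv}'=\inprod{y',P_nv}+\inprod{v',P_ny}$ and let $n\to\infty$ by dominated convergence. With \eqref{fnse}, this gives
\[
\inprod{y,v}\Big|_T^t=\int_T^t\Big[\inprod{f,y+v}-2\dinprod{y,v}-b(y,y,v)-b(v,v,y)\Big]ds .
\]
To \eqref{energy}, add half of this identity for $y=v$, and subtract the identity for $y=u$. For $z=u-v$ the result is
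\[
\tfrac12|z(t)|^2+\int_T^t\|z\|^2ds\le\int_T^t\big[b(u,u,v)+b(v,v,u)\big]ds=\int_T^tb(z,z,v)\,ds\le\int_T^t\|z\|^2ds ,
\]
where the last step uses \eqref{Bcons}. Hence $z(t)=0$.
\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{compare}
Let $\alpha,\sigma\ge0$ and $\lambda>0$. Suppose that $U\in C^1([1,\infty),G_{\alpha+1,\sigma})$, and let
\[
R=f-U'-AU-B(U,U).
\]
Assume that, as $t\to\infty$,
\[
|f(t)|\to0,\qquad |U(t)|_{\alpha+1,\sigma}\to0,\qquad |R(t)|_{\alpha,\sigma}=\bigo(t^{-\lambda}).
\]
Then every Leray--Hopf weak solution $u$ satisfies
\begin{equation}\label{close}
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}=\bigo(t^{-\lambda})\quad\text{as }t\to\infty,\qquad\forall\rho\in(0,1).
\end{equation}
\end{theorem}

\begin{proof}
The norms in \eqref{close} decrease as $\rho$ increases, so we may assume $\rho\le1/4$ and use the notation of subsection~\ref{linsec}. Set
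\[
K=2^ac,\qquad \varep=\frac1{32K\,\Gamma(\rho)} .
\]
These numbers do not depend on the starting time $T$.

\medskip
\textit{Step 1. Choice of $T$.} From \eqref{energy} with $T=0$ and $2\inprod{f,u}\le|f|^2+\|u\|^2$, we get
\[
\int_0^t\|u\|^2ds\le|u(0)|^2+\int_0^t|f|^2ds=o(t).
\]
So the inequality $\|u(T)\|\le\varep/6$ holds on a subset of positive measure of every half-line, and hence at arbitrarily large admissible times. By \eqref{Wnorms}, $\|R\|_Y=\bigo(T^{-\lambda})$ as $T\to\infty$. We can therefore fix an admissible time $T\ge\max\{1,4\lambda\}$ such that
\begin{equation}\label{small}
\|u(T)\|\le\frac\varep6,\qquad \sup_{t\ge T}|U(t)|_{\alpha+1,\sigma}\le\frac\varep6,\qquad 4\Gamma(\rho)\|R\|_Y\le\frac\varep6 .
\end{equation}

\medskip
\textit{Step 2. The contraction.} On the ball $\mathcal B=\{w\in X:\|w\|_X\le\varep\}$, define
\[
Q(w)=B(U+w,U+w)-B(U,U),\qquad \Phi(w)=\mathcal L\big(u(T)-U(T),\,R-Q(w)\big).
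\]
For $w\in\mathcal B$ and $t\ge T$, it follows from \eqref{Wnorms} and \eqref{small} that
\begin{equation}\label{twoeps}
\|W_t(U(t)+w(t))\|\le2\varep .
\end{equation}
Lemma~\ref{bilinear} applies to $W_t$, with $(\theta(t)a,\theta(t)\sigma)$ in place of $(a,\sigma)$. Since $\rho-1/2\le-1/4$, it gives
\[
|A^{\rho-1/2}W_tB(y,z)|\le K\|W_ty\|\,\|W_tz\|.
\]
For $w,\tilde w\in\mathcal B$, apply this to both terms of
\[
Q(w)-Q(\tilde w)=B(w-\tilde w,U+w)+B(U+\tilde w,w-\tilde w),
\]
and attach the factor $(t/T)^\lambda$ to $w-\tilde w$. By \eqref{twoeps},
\[
\|Q(w)-Q(\tilde w)\|_Y\le4K\varep\|w-\tilde w\|_X .
\]
As $Q(0)=0$, Lemma~\ref{linear} shows that $\Phi$ maps $\mathcal B$ into $X$. Together with \eqref{small}, it also gives
\[
\|\Phi(0)\|_X\le\frac\varep2,\qquad
\|\Phi(w)-\Phi(\tilde w)\|_X\le16K\Gamma(\rho)\varep\|w-\tilde w\|_X=\frac12\|w-\tilde w\|_X .
\]
Thus $\Phi$ is a contraction of $\mathcal B$ into itself. Let $w$ be its fixed point.

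\medskip
\textit{Step 3. Identification.} Put $v=U+w\in C([T,\infty),V)$. Adding the equations
\[
w'+Aw=R-Q(w),\qquad U'+AU=f-R-B(U,U)
\]
shows that $v$ solves \eqref{fnse} on $(T,\infty)$. Moreover, $v(T)=u(T)$, and $c\|v(t)\|\le2K\varep<1$ by \eqref{twoeps} and $\Gamma(\rho)>1$. Lemma~\ref{unique} gives $u=U+w$ on $[T,\infty)$. For $t\ge T+\tau$ we have $W_t=W$, and so
\[
|u(t)-U(t)|_{\alpha+1-\rho,\sigma}=\|W_tw(t)\|\le\varep\,(T/t)^{\lambda}.\qedhere
\]
\end{proof}

\section{Asymptotic expansions}\label{expsec}

Let $\alpha,\sigma\ge0$. Let $0<\gamma_1<\gamma_2<\cdots$ be a finite sequence or one that tends to infinity, and let $\psi_n\in G_{\alpha,\sigma}$. As in \cite{CaH1}, the relevant powers form the set
\[
S=\{\gamma_{n_1}+\dots+\gamma_{n_p}+k:\ p\ge1,\ k\ge0\text{ integers}\}.
\]
This set is closed under addition and under $x\mapsto x+1$, and it has finitely many points in each bounded interval. List its elements as $\mu_1<\mu_2<\cdots$. Put $\phi_n=\psi_k$ if $\mu_n=\gamma_k$ for some $k$, and $\phi_n=0$ otherwise. Define
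\begin{equation}\label{xi}
\xi_n=A^{-1}\Big(\phi_n+\sum_{p:\ \mu_p+1=\mu_n}\mu_p\xi_p-\sum_{k,m:\ \mu_k+\mu_m=\mu_n}B(\xi_k,\xi_m)\Big),\qquad n\ge1,
\end{equation}
where empty sums are zero. All indices in the two sums are smaller than $n$, so \eqref{xi} is a recursion, starting with $\xi_1=A^{-1}\phi_1$. If the earlier coefficients lie in $G_{\alpha+1,\sigma}$, then the bracket lies in $G_{\alpha,\sigma}$ by \eqref{Bcons}. Hence $\xi_n\in G_{\alpha+1,\sigma}$ for every $n$.

\subsection{Finite expansions}

\textbf{(B1)} \textit{For some $N\ge1$ and $\delta>0$,}
\[
\Big|f(t)-\sum_{n=1}^N\phi_nt^{-\mu_n}\Big|_{\alpha,\sigma}=\bigo(t^{-\mu_N-\delta})\quad\text{as }t\to\infty .
\]
A force given as $\sum_{n=1}^{N_0}\psi_nt^{-\gamma_n}+\bigo(t^{-\gamma_{N_0}-\delta})$ in $G_{\alpha,\sigma}$ satisfies (B1), with $N$ determined by $\mu_N=\gamma_{N_0}$.

\begin{theorem}\label{finite}
Assume {\rm(A)} and {\rm(B1)}, and let $\delta_*=\min\{\delta,\mu_{N+1}-\mu_N\}$. Then every Leray--Hopf weak solution $u$ satisfies
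\begin{equation}\label{ufinite}
\Big|u(t)-\sum_{n=1}^N\xi_nt^{-\mu_n}\Big|_{\alpha+1-\rho,\sigma}=\bigo(t^{-\mu_N-\delta_*})\quad\text{as }t\to\infty,\qquad\forall\rho\in(0,1).
\end{equation}
\end{theorem}

\begin{proof}
Let $U(t)=\sum_{n=1}^N\xi_nt^{-\mu_n}$. Then
\[
U'+AU+B(U,U)=-\sum_{p=1}^N\mu_p\xi_p\,t^{-\mu_p-1}+\sum_{n=1}^NA\xi_n\,t^{-\mu_n}+\sum_{k,m=1}^NB(\xi_k,\xi_m)\,t^{-\mu_k-\mu_m}.
\]
This is a finite sum of powers $t^{-\mu}$, $\mu\in S$, with coefficients in $G_{\alpha,\sigma}$. For $n\le N$, the total coefficient of $t^{-\mu_n}$ is $\phi_n$ by \eqref{xi}. All other powers have $\mu\ge\mu_{N+1}$. So, by (B1),
\[
|f-U'-AU-B(U,U)|_{\alpha,\sigma}=\bigo(t^{-\mu_N-\delta})+\bigo(t^{-\mu_{N+1}}).
\]
Both $|f(t)|$ and $|U(t)|_{\alpha+1,\sigma}$ are $\bigo(t^{-\mu_1})$. Theorem~\ref{compare} with $\lambda=\mu_N+\delta_*$ now gives \eqref{ufinite}.
\end{proof}

This contains \cite[Theorem 4.1]{CaH1}. For $N=1$, the exponent obtained there in place of $\delta_*$ is $\min\{\delta,\mu_1,1\}$. It equals $\delta_*$, because in that case $\mu_2=\mu_1+\min\{\mu_1,1\}$. For $N\ge2$, it is $\min\{\delta_*,\mu_N-\mu_{N-1}\}$, which is at most $\delta_*$.

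\subsection{Infinite expansions}

\textbf{(B2)} \textit{The sequence $(\gamma_n)$ is infinite, and $f(t)\sim\sum_{n=1}^\infty\psi_nt^{-\gamma_n}$ in $G_{\alpha,\sigma}$.}

\medskip
For $\alpha\ge1/2$, the following is \cite[Theorem 4.3]{CaH1}.

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B2)}. Then every Leray--Hopf weak solution $u$ has the expansion
\[
u(t)\sim\sum_{n=1}^\infty\xi_nt^{-\mu_n}\quad\text{in }G_{\alpha+1-\rho,\sigma},\qquad\forall\rho\in(0,1),
\]
with $\xi_n\in G_{\alpha+1,\sigma}$ given by \eqref{xi}. In fact, for all $N\ge1$ and $\rho\in(0,1)$,
\[
\Big|u(t)-\sum_{n=1}^N\xi_nt^{-\mu_n}\Big|_{\alpha+1-\rho,\sigma}=\bigo(t^{-\mu_{N+1}})\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
Given $N$, choose $m$ with $\gamma_m\ge\mu_{N+1}$. By (B2), $f(t)-\sum_{n\le m}\psi_nt^{-\gamma_n}$ is $\bigo(t^{-\mu_{N+1}})$ in $G_{\alpha,\sigma}$. The sum differs from $\sum_{n\le N}\phi_nt^{-\mu_n}$ by finitely many terms, each of which is also $\bigo(t^{-\mu_{N+1}})$. Thus (B1) holds with $\delta=\mu_{N+1}-\mu_N$, and Theorem~\ref{finite} applies.
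\end{proof}

\section{Remarks on the expansions}\label{remsec}

Nothing in this section is needed for the proofs above.

\begin{remark}
In Theorem~\ref{compare}, the rate $t^{-\lambda}$ can be replaced by any positive function $F(t)$ that decreases to zero and for which $e^{t/4}F(t)$ is eventually nondecreasing. An example is $(\log t)^{-\lambda}$, one of the rates studied in \cite{CaH2}. It suffices to replace $(t/T)^\lambda$ by $F(T)/F(t)$. For large $T$, inequality \eqref{slow} still holds and $\|R\|_Y=\bigo(F(T))$, so the proof is unchanged.
\end{remark}

\begin{example}
Theorem~\ref{main} is false for $\rho=0$. The reason is the familiar failure of $L^\infty$-in-time maximal regularity for the heat equation. For $j\ge0$, let $e_j$ be the positive multiple of $(0,\sin(2^jx_1),0)$ with $|e_j|_{\alpha,\sigma}=1$. Define
\[
f(t)=e^{-n}e_j\qquad\text{for }n-4^{-j}\le t<n-4^{-j-1},\quad n\ge1,\ j\ge0.
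\]
Then $|f(t)|_{\alpha,\sigma}\le e^{-t}$, so (B2) holds with all $\psi_n=0$. The shear flow $u(t)=\int_0^te^{-(t-s)A}f(s)\,ds$ satisfies $B(u,u)=0$ and is a Leray--Hopf weak solution. For every $j$, the coefficient of $e_j$ in $Au(n)$ is at least
\[
e^{-n}\int_{4^{-j-1}}^{4^{-j}}4^je^{-4^jr}dr=e^{-n}(e^{-1/4}-e^{-1}).
\]
Hence $u(n)\notin G_{\alpha+1,\sigma}$ for every integer $n\ge1$.
\end{example}

\end{document}
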